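\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Cutting a prescribed fraction of $d$ measures by a convex set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For which $\alpha$ do any $d$ absolutely continuous probability measures in $\R^d$ take the value $\alpha$ on a common convex set? We answer this question of Akopyan and Karasev for every $\alpha$ and all $d\ge (3/\alpha)^{25/\alpha}$: The set always exists if and only if $1/\alpha$ is an integer. For fixed $\alpha$ and large $d$ the answer remains the same with only $d-d^{c/\log\log d}$ measures, where $c=c(\alpha)>0$.
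\end{abstract}

\maketitle

\section{Introduction}

By the ham sandwich theorem~\cite{ST}, any $d$ absolutely continuous probability measures in $\R^d$ take the value $1/2$ on a common halfspace. Halfspaces do not suffice for other fractions, as two measures concentrated near concentric spheres show. See~\cite{RS} for a survey of related results.

In~\cite[Problem~5.1]{AK} A.~Akopyan and R.~Karasev asked which fractions can be cut if an arbitrary convex set is allowed. Their problem is to describe the following triples:

\begin{definition}
Let $k\ge 2$ and $\alpha\in(0,1)$. Call the triple $(d,k,\alpha)$ \emph{admissible} if for any absolutely continuous probability measures $\mu_1,\dots,\mu_k$ on $\R^d$ there is a convex set $C$ with
\[
\mu_1(C)=\dots=\mu_k(C)=\alpha .
\]
\end{definition}

They observed that $\alpha\le 1/2$ and $k\le d+1$ are necessary, and proved in~\cite[Theorem~5.2]{AK} that $(d,d+1,\alpha)$ is admissible if and only if $1/\alpha$ is an integer. For $d=1$ this is L\'evy's chord theorem~\cite{Levy}. The positive part rests on convex equipartitions~\cite{Sob,KHA}, and it shows that the fractions $1/m$ are admissible for all $k\le d+1$.

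The counterexample in~\cite{AK} needs all $d+1$ measures, since $d-1$ of them are spent on making the problem one-dimensional. For $k\le d$ new fractions do appear.

\begin{remark}
\label{re:positive}
The triple $(2,2,\alpha)$ is admissible for every $\alpha\le 1/3$. Indeed, an angle of $\mu_1$-measure $\alpha$ rotating about a centerpoint of $\mu_1$ stays convex, and its average $\mu_2$-measure is $\alpha$. The planar case is studied further in~\cite[Remark~5.4]{AK} and, under the name of \emph{balanced islands}, in~\cite{islands}; we do not use these planar results. In higher dimensions, Simon~\cite[Corollary~5]{Simon} equipartitions $k$ measures in $\R^{(q-1)k}$ by a regular $q$-fan, for any odd prime $q$. Hence $(d,k,a/q)$ is admissible for integers $0<a<q/2$ and $d\ge (q-1)k$.
\end{remark}

One might therefore expect $d$ measures in $\R^d$ to admit a whole interval of fractions, independent of $d$. Our main result says that not even one new fraction survives:

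\begin{theorem}
\label{thm:main}
Let $\alpha\in(0,1)$ and $d\ge (3/\alpha)^{25/\alpha}$. Then $(d,d,\alpha)$ is admissible if and only if $1/\alpha$ is an integer. If it is not an integer, there are absolutely continuous probability measures $\mu_1,\dots,\mu_d$ on $\R^d$ such that every convex set $C$ satisfies
\[
\mu_1(C)\ge\alpha,\ \dots,\ \mu_{d-1}(C)\ge\alpha\quad\Longrightarrow\quad \mu_d(C)>\alpha .
\]
\end{theorem}

The bound on $d$ does not depend on how close $\alpha$ is to a number $1/m$. Thus a single dimension excludes a whole interval $(\frac1{m+1},\frac1m)$, and we obtain:

\begin{corollary}
The fractions that can be cut by a convex set from any $d$ measures in $\R^d$, for all $d$, are exactly $1/2,1/3,1/4,\dots$. Any other fraction that is admissible for $d$ measures in $\R^d$ is $O(\log\log d/\log d)$ as $d\to\infty$.
\end{corollary}

For the proof we put $d-1$ measures on thin strips of different slopes lying in parallel planes. If no choice of the last measure gives a counterexample, then duality produces a ``fractional partition'' into convex pieces of size $\alpha$. Since $1/\alpha$ is not an integer, some pieces in each strip have to lie side by side rather than one after another. Convexity then dictates the order of such pieces along all the other strips. The boundedness of the discrete Hilbert transform shows that these requirements are incompatible when there are many strips.

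The tools are prepared in Section~\ref{sec:fractional}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:discrete} gives a version for colored point sets. In Section~\ref{sec:fewer} we show that for fixed $\alpha\ne 1/m$ counterexamples exist with far fewer measures, namely with $d-d^{c/\log\log d}$. The fractions that are very small compared with $1/d$, or merely below the threshold of Theorem~\ref{thm:main}, remain undecided; see Remark~\ref{re:open}. All logarithms are natural.

\section{Fractional partitions}
\label{sec:fractional}

It is convenient to refute a one-sided property:

\begin{definition}
The triple $(d,k,\alpha)$ is \emph{weakly admissible} if for any absolutely continuous probability measures $\mu_1,\dots,\mu_k$ on $\R^d$ there is a convex set $C$ with $\mu_i(C)\ge\alpha$ for all $i<k$ and $\mu_k(C)\le\alpha$.
\end{definition}

Admissible triples are weakly admissible. Weak admissibility persists when $d$ increases, because we can project the measures and take the preimage of $C$. The boundary of a convex set has Lebesgue measure zero, so we may always assume $C$ closed.

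Let $\K_n$ be the space of closed convex subsets of $\R^n$, including $\emptyset$, with the Painlev\'e--Kuratowski convergence. It is compact and metrizable~\cite[Chapter~4]{RW}. We need two of its properties.

\begin{itemize}
\item[(K1)] The set of tuples $(z,C_1,\dots,C_j,T_1,\dots,T_j)$ such that $z\in\inte (T_1C_1+\dots+T_jC_j)$ is open. Here $C_i\in\K_n$, and the $T_i$ are linear maps of $\R^n$.
\item[(K2)] For an absolutely continuous probability measure $\lambda$ the function $C\mapsto\lambda(C)$ is continuous on $\K_n$.
\end{itemize}

For (K1), surround $z$ by a simplex with vertices in $\sum T_iC_i$, and note that these vertices are limits of points of the approximating sums. For (K2), note that the indicator functions converge outside the boundary of the limit set.

The next lemma places measures over the vertices of a simplex, as does the counterexample in~\cite{AK}. Reading the sections of a convex hull as Minkowski sums is the Cayley trick~\cite{HRS}.

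\begin{lemma}
\label{lem:dual}
Let $j\ge2$ and suppose that $(n+j-1,\,j+1,\,\alpha)$ is weakly admissible. Then for any absolutely continuous probability measures $\lambda_1,\dots,\lambda_j$ on $\R^n$ there is a random tuple $(C_1,\dots,C_j)\in\K_n^j$ such that $\lambda_i(C_i)\ge\alpha$ for all $i$ and
\begin{equation}
\label{eq:packing}
\Prob\bigl(z\in\inte(t_1C_1+\dots+t_jC_j)\bigr)\le\alpha
\end{equation}
for all $z\in\R^n$ and all $t_1,\dots,t_j\ge 0$ that are not all zero.
\end{lemma}

\begin{proof}
Let $\mathcal X\subset\K_n^j$ be the set of tuples with $\lambda_i(C_i)\ge\alpha$ for all $i$. It is compact by (K2). Let $\Delta$ be the set of $t\in\R^j$ with positive coordinates summing to $1$. For $t\in\Delta$, a probability density $g$ on $\R^n$, and $\mathbf C=(C_1,\dots,C_j)\in\mathcal X$ put
\[
F_g(t,\mathbf C)=\int_{\inte\sum t_iC_i}g(z)\,dz .
\]
By (K1) and Fatou's lemma, $F_g$ is lower semicontinuous in $(t,\mathbf C)$.

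We claim that for finitely many pairs $(t^l,g_l)$ and weights $c_l\ge 0$ with $\sum c_l=1$ there is $\mathbf C\in\mathcal X$ such that
\begin{equation}
\label{eq:claim}
\sum_l c_lF_{g_l}(t^l,\mathbf C)\le\alpha .
\end{equation}
Let $a_1,\dots,a_j$ be the vertices of a simplex in $\R^{j-1}$, and let $\omega_a$ be the uniform probability measure on the ball of a small radius $\delta$ about a point $a\in\R^{j-1}$. On $\R^n\times\R^{j-1}$ consider the measures
\[
\mu_i=\lambda_i\otimes\omega_{a_i}\quad(1\le i\le j),\qquad
\mu_{j+1}=\sum_l c_l\,(g_l\,dz)\otimes\omega_{a^l},\quad\text{where } a^l=\sum_i t^l_ia_i .
\]
Take a closed convex set $C$ given by weak admissibility, and write $C(a)\subset\R^n$ for its section over $a$. Since $\mu_i(C)\ge\alpha$, there is a point $a_i'$ within $\delta$ of $a_i$ with $\lambda_i(C(a_i'))\ge\alpha$. Put $\mathbf C^\delta=(C(a_1'),\dots,C(a_j'))\in\mathcal X$. Since $\mu_{j+1}(C)\le\alpha$, there are points $a^{l,\delta}$ within $\delta$ of $a^l$ with
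\[
\sum_l c_l\int_{C(a^{l,\delta})}g_l(z)\,dz\le\alpha .
\]
Write $a^{l,\delta}=\sum_i t_i^{l,\delta}a_i'$ in barycentric coordinates. As $\delta\to0$ we have $t^{l,\delta}\to t^l$, so $t^{l,\delta}\in\Delta$ for small $\delta$. By convexity $C(a^{l,\delta})\supset\sum_i t_i^{l,\delta}C(a_i')$, and therefore $\sum_l c_lF_{g_l}(t^{l,\delta},\mathbf C^\delta)\le\alpha$. Any limit point of $\mathbf C^\delta$ satisfies~\eqref{eq:claim}.

The Borel probability measures on $\mathcal X$ form a compact convex set, on which the expectation of $F_g(t,\cdot)$ is affine and lower semicontinuous. By~\eqref{eq:claim} and the minimax theorem~\cite{Sion}, for any finitely many pairs $(t,g)$ there is such a measure with all the corresponding expectations at most $\alpha$. By compactness one measure works for all pairs $(t,g)$.

For this measure and each $t\in\Delta$, inequality~\eqref{eq:packing} holds for almost all $z$. Its left side is lower semicontinuous in $(z,t)$ by (K1), so it holds for all $z$ and all $t$ in the closure of $\Delta$. Rescaling gives the remaining $t$.
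\end{proof}

\begin{remark}
When $\alpha=1/m$, one can think of the $C_i$ as sections of a random part of a convex equipartition. Then~\eqref{eq:packing} reflects the fact that the parts do not overlap.
\end{remark}

We will apply the lemma to degenerating linear images of one measure.

\begin{lemma}
\label{lem:limit}
Suppose that $(d,k,\alpha)$ is weakly admissible, $3\le k\le d+1$, and put $n=d-k+2$. Let $\lambda$ be an absolutely continuous probability measure on $\R^n$. Let $M_w(\varepsilon)$ be invertible linear maps of $\R^n$ depending on $\varepsilon>0$, where $w$ runs over a set of at least $2$ and at most $k-1$ indices. Then there are jointly distributed random sets $Q_w\in\K_n$ such that:
\begin{itemize}
\item[(a)] $\lambda(Q_w)=\alpha$ almost surely, and $\Prob(z\in Q_w)=\alpha$ for $\lambda$-almost all $z$;
\item[(b)] if $w\ne w'$ and $T=\lim_{\varepsilon\to0}\tau(\varepsilon)M_w(\varepsilon)^{-1}M_{w'}(\varepsilon)$ for some scalars $\tau(\varepsilon)\ge0$, then
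\[
\Prob\bigl(z\in\inte(Q_w+TQ_{w'})\bigr)\le\alpha\quad\text{for all } z\in\R^n .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:dual} with $j=k-1$ to the images of $\lambda$ under the maps $M_w(\varepsilon)$, adding arbitrary measures if there are fewer than $j$. Put $Q_w^\varepsilon=M_w(\varepsilon)^{-1}C_w$. Then $\lambda(Q^\varepsilon_w)\ge\alpha$, and every point lies in the interior of
\[
Q_w^\varepsilon+\tau M_w(\varepsilon)^{-1}M_{w'}(\varepsilon)Q^\varepsilon_{w'}=M_w(\varepsilon)^{-1}(C_w+\tau C_{w'})
\]
with probability at most $\alpha$. Let $(Q_w)$ be a limit in distribution of $(Q_w^\varepsilon)$ along a sequence $\varepsilon\to0$. Upper bounds on the probabilities of open sets pass to the limit, so (K1) gives (b) and (K2) gives $\lambda(Q_w)\ge\alpha$ almost surely.

Taking $T=0$ in (b) and integrating over $z$, we obtain
\[
\alpha\le\E\lambda(Q_w)=\int\Prob(z\in \inte Q_w)\,d\lambda(z)\le\alpha .
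\]
Equality throughout implies (a).
\end{proof}

The last tool says that bounded vectors cannot encode a long linear order with a fixed margin. This principle, and its connection with the Hilbert matrix, are well known; see~\cite{KP,FSSS}. We need the following version.

\begin{lemma}
\label{lem:hilbert}
Let $\kappa,R>0$, $p\ge2$, and let $J$ be an integer with $\log J\ge 6pR/\kappa$. For $u=1,\dots,J$ let $g_u$ and $b_u$ be random vectors in a Euclidean space and let $W_u$ be random variables, such that $|b_u|\le R$ and $|g_u|\le\min(1,W_u)$. Suppose that
\begin{equation}
\label{eq:order}
\sgn(v-u)\,\E\langle g_u,b_v\rangle\ge\kappa\,\E W_u\quad\text{for all } u\ne v .
\end{equation}
Then $\frac1J\sum_u\E W_u\le 3^{-p}$.
\end{lemma}

\begin{proof}
Put $(Hb)_u=\sum_{v\ne u}b_v/(v-u)$. For $p\ge2$ the norm of $H$ on the real space $\ell^p(\Z)$ is $\pi\cot\frac{\pi}{2p}\le 2p$, by a theorem of Ba\~nuelos and Kwa\'snicki~\cite{BK}. The same bound holds for vector sequences: apply it to $\langle b_v,G\rangle$ for a standard Gaussian vector $G$ and average the $p$th powers. Hence $\sum_{u=1}^J|(Hb)_u|^p\le(2pR)^pJ$.

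Let $\overline W=\frac1J\sum_u\E W_u$, which is finite by~\eqref{eq:order}. Divide~\eqref{eq:order} by $|v-u|$ and sum over all $u\ne v$. We have $\sum_{v\neq u}|v-u|^{-1}\ge\log J$ for each $u$, and $|g_u|^{p/(p-1)}\le W_u$. So H\"older's inequality gives
\[
\kappa\, J\,\overline W\log J\le\E\sum_u\langle g_u,(Hb)_u\rangle\le (J\,\overline W)^{1-1/p}\cdot 2pR\,J^{1/p}.
\]
Therefore $\overline W^{1/p}\le 2pR/(\kappa\log J)\le1/3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

The fractions $1/m$ are admissible by~\cite[Theorem~5.2]{AK}. So let $1/\alpha\notin\Z$ and assume, for a contradiction, that $(d,d,\alpha)$ is weakly admissible. Put $J=d-1$; then $J\ge(3/\alpha)^{24/\alpha}$.

Apply Lemma~\ref{lem:limit} with $n=2$ to the uniform measure $\lambda$ on the square $[0,1]^2$ and the maps
\[
M_u(\varepsilon)(x,y)=(x,\,ux+\varepsilon y),\qquad u=1,\dots,J .
\]
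They take the square to thin strips of slopes $1,\dots,J$. Since
\[
M_u(\varepsilon)^{-1}M_v(\varepsilon)(x,y)=\Bigl(x,\ y+\frac{v-u}{\varepsilon}\,x\Bigr),
\]
property (b) applies to the pair $(u,v)$ with
\begin{equation}
\label{eq:T}
T(x,y)=(0,\,t\sigma x),\qquad \sigma=\sgn(v-u),\quad t\ge0 .
\end{equation}
Replace each $Q_u$ by its intersection with the square; this preserves (a) and (b). Now $Q_u$ is a convex body of area $\alpha$. Its projection $I_u$ to the $x$-axis has length $|I_u|\ge\alpha$. Let $b_u\in[0,1]$ be the midpoint of $I_u$, and let $f_u(x)$ be the length of the vertical section of $Q_u$ at $x$.

Call $x\in(0,1)$ \emph{regular} if for every $u$ we have $\Prob((x,y)\in Q_u)=\alpha$ for almost all $y\in[0,1]$, and almost surely $x$ is not an endpoint of $I_u$. Almost all $x$ are regular, and $\E f_u(x)=\alpha$ for regular $x$. We estimate the probability of a partial section, $0<f_u(x)<1$, from above and then from below.

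\medskip
{\bf Partial sections are rare.}
Fix a regular $x$. When $x\in I_u$, the section of $Q_u$ at $x$ is almost surely a segment $[\ell_u,h_u]$ with $\ell_u<h_u$, whose inner points are interior to $Q_u$. Let $A_u$ be the indicator of the event that $x\in I_u$ and $\ell_u>0$. Let $B_u$ be the indicator of the event that $x\in I_u$ and $h_u<1$.

Take $v\ne u$ and write $\sigma I_v=[a^-,a^+]$, so that $a^\pm=\sigma b_v\pm|I_v|/2$. For $T$ as in~\eqref{eq:T} and $x\in I_u$, the interior of $Q_u+TQ_v$ contains all points $(x,y)$ with $\ell_u+ta^-<y<h_u+ta^+$. Hence, for any continuous function $\varphi\ge0$ with compact support in $(0,1)$, property (b) gives
\[
\E\Bigl[\mathbf 1_{\{x\in I_u\}}\int_{\ell_u+ta^-}^{h_u+ta^+}\varphi(y)\,dy\Bigr]\le\alpha\int_0^1\varphi(y)\,dy\qquad\text{for all } t\ge0 .
\]
At $t=0$ this is an equality, because $x$ is regular. So the derivative of the left side at $t=0$ is nonpositive:
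\[
\E\bigl[\mathbf 1_{\{x\in I_u\}}\bigl(a^+\varphi(h_u)-a^-\varphi(\ell_u)\bigr)\bigr]\le0 .
\]
Letting $\varphi$ increase to the indicator of $(0,1)$, we get $\E[a^+B_u-a^-A_u]\le0$. Since $|I_v|\ge\alpha$, it follows that
\[
\sgn(v-u)\,\E\bigl[(A_u-B_u)\,b_v\bigr]\ge\frac\alpha2\,\E[A_u+B_u].
\]
This is~\eqref{eq:order} with $g_u=A_u-B_u$, $W_u=A_u+B_u$, $\kappa=\alpha/2$, and $R=1$. Take $p=2\log(3/\alpha)$; then $6pR/\kappa=\frac{24}{\alpha}\log\frac3\alpha\le\log J$. A partial section has $W_u\ge1$, so Lemma~\ref{lem:hilbert} yields
\begin{equation}
\label{eq:rare}
\frac1J\sum_{u=1}^J\Prob\bigl(0<f_u(x)<1\bigr)\le 3^{-p}\le\frac{\alpha^2}{9}\qquad\text{for every regular } x .
\end{equation}

\medskip
{\bf Partial sections are unavoidable.}
Let $m$ be the integer with $m\alpha<1<(m+1)\alpha$, and consider the sets $X=(x_0+\alpha\Z)\cap(0,1)$. Such a set has $m+1$ points if $x_0\in(0,1-m\alpha)$, and $m$ points if $x_0\in(1-m\alpha,\alpha)$. The numbers $(m+1)\alpha-1$ and $1-m\alpha$ add up to $\alpha$. So we can choose $x_0$ in one of these two intervals so that all points of $X$ are regular and
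\[
\bigl|\alpha|X|-1\bigr|\ge\alpha/2 .
\]

Fix $u$ and put $N=\sum_{x\in X}f_u(x)$. Then $\E N=\alpha|X|$. The function $f_u$ is unimodal, so for consecutive points $x<x'$ of $X$ its integral over $[x,x']$ is at least $\alpha\min(f_u(x),f_u(x'))$. The sum of these minima equals $N-\max_X f_u$. Since $\int f_u=\alpha$, we obtain $0\le N\le2$.

Let $\mathcal E_u$ be the event that $0<f_u(x)<1$ for some $x\in X$. We claim that $N=1$ almost surely outside $\mathcal E_u$. The segment $I_u$ has length at least $\alpha$, so it contains a point of $X$. This point is not an endpoint of $I_u$, so $f_u$ is positive there, and hence equals $1$. If $f_u$ were equal to $1$ at two points of $X$, then $Q_u$ would contain the rectangle between them, which has area at least $\alpha$. Then $Q_u$ would coincide with this rectangle, and the two points would be the endpoints of $I_u$. This has probability zero, which proves the claim.

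Thus $|N-1|\le\mathbf 1_{\mathcal E_u}$ almost surely, and
\[
\sum_{x\in X}\Prob\bigl(0<f_u(x)<1\bigr)\ge\Prob(\mathcal E_u)\ge|\E N-1|\ge\frac\alpha2 .
\]
Average this over $u$ and use~\eqref{eq:rare} together with $|X|\le m+1\le2/\alpha$. We get $\alpha/2\le2\alpha/9$, a contradiction. \qed

\section{Discrete version}
\label{sec:discrete}

For finite sets the failure is not a matter of rounding. It persists if an error proportional to the number of points is allowed.

\begin{theorem}
Let $\alpha\in(0,1)$, $1/\alpha\notin\Z$, and $d\ge(3/\alpha)^{25/\alpha}$. There is $\eta>0$ such that for every sufficiently large $N$ one can find $dN$ points in general position in $\R^d$, colored in $d$ colors, so that:\\
(i) each color is used $N$ times;\\
(ii) no convex set contains between $(\alpha-\eta)N$ and $(\alpha+\eta)N$ points of every color.
\end{theorem}

\begin{proof}
Take the measures from Theorem~\ref{thm:main}. The function $\max_i|\mu_i(C)-\alpha|$ is continuous and positive on the compact space $\K_d$, so it exceeds $2\eta$ for some $\eta>0$. Sample $N$ points of color $i$ from $\mu_i$, all independently. They are almost surely in general position. The empirical measures of an absolutely continuous measure almost surely converge to it uniformly on closed convex sets~\cite{Rao}. For large $N$ the error is less than $\eta$, which gives (ii) for closed convex sets. An arbitrary convex set can be replaced by the convex hull of the points it contains.
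\end{proof}

\section{Cutting a prescribed fraction of fewer measures}
\label{sec:fewer}

When $k<d$, the strips become tubes with cross-sections of higher dimension, and a convex set has more ways to split them lengthwise. We exclude these ways in stages, halving the dimension at each stage. Gaussian measures make the estimates independent of the dimension.

\begin{theorem}
\label{thm:fewer}
Let $\alpha\in(0,1)$ and $1/\alpha\notin\Z$. For an integer $s\ge1$ put
\[
p=\log\frac{26\,s}{\alpha^2|\sin(\pi/\alpha)|},\qquad J=\bigl\lceil\exp(6p\,\alpha^{-3/2})\bigr\rceil .
\]
If $k>2J^s$ and $d\le k+2^s-2$, then $(d,k,\alpha)$ is not weakly admissible.

In particular, there is $c=c(\alpha)>0$ such that for all sufficiently large $d$ and all $k\ge d-d^{c/\log\log d}$ the triple $(d,k,\alpha)$ is not admissible.
\end{theorem}

\begin{proof}
For the last assertion take the least $s$ with $2^s\ge d^{c/\log\log d}+2$. Then $s=O(1+c\log d/\log\log d)$ and $\log J=O_\alpha(\log\log d)$. For small $c$ and large $d$ this gives $2J^s\le2\sqrt d<k$.

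To prove the first assertion, suppose that the triple is weakly admissible. Increasing $d$, we may assume that $n=d-k+2$ equals $2^s$. The letter $\gamma$ will denote the standard Gaussian measure of any Euclidean space, and $\Phi$ the standard normal distribution function.

\medskip
{\bf The measures.}
Take an orthogonal decomposition $\R^n=Y_0\oplus Y_1\oplus\dots\oplus Y_s$ with $\dim Y_0=1$ and $\dim Y_r=2^{r-1}$ for $r\ge1$. The space $X_r=Y_0\oplus\dots\oplus Y_{r-1}$ has the same dimension as $Y_r$. Let $N_r$ be the orthogonal projection onto $X_r$ followed by a fixed isometry $X_r\to Y_r$. Put $\varepsilon_r=\varepsilon^{2^r}$. Let $D_r$ multiply $Y_r$ by $\varepsilon_r$ and fix the other summands, and put $S_r(u)=D_r+uN_r$. Then
\[
S_r(u)^{-1}S_r(v)=\mathrm{Id}+\frac{v-u}{\varepsilon_r}N_r .
\]

Consider all words $w=(u_s,u_{s-1},\dots,u_r)$ with $1\le r\le s$ and letters in $\{1,\dots,J\}$. There are at most $2J^s\le k-1$ of them. Call the words of length $s$ \emph{full}. Apply Lemma~\ref{lem:limit} to $\lambda=\gamma$ and the maps
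\[
M_w(\varepsilon)=S_s(u_s)S_{s-1}(u_{s-1})\cdots S_r(u_r).
\]

Let $w=(u_s,\dots,u_1)$ be full, let $1\le r\le s$, and let $w'=(u_s,\dots,u_{r+1},v)$ with $v\ne u_r$. The map $L=S_{r-1}(u_{r-1})\cdots S_1(u_1)$ fixes $Y_r$ pointwise, so
\[
M_w(\varepsilon)^{-1}M_{w'}(\varepsilon)=L^{-1}+\frac{v-u_r}{\varepsilon_r}N_r .
\]
Also $\|L^{-1}\|=O\bigl((\varepsilon_1\cdots\varepsilon_{r-1})^{-1}\bigr)=o(1/\varepsilon_r)$. Therefore property (b) applies to the pair $(w,w')$ with
\begin{equation}
\label{eq:T2}
T=t\sigma N_r,\qquad\sigma=\sgn(v-u_r),\quad t\ge0 .
\end{equation}

\medskip
{\bf Gaussian estimates.}
Let $Q\in\K_n$ have $\gamma(Q)=\alpha$, and let $\beta(Q)=\alpha^{-1}\int_Qz\,d\gamma$ be its barycenter. By the Cauchy--Schwarz inequality $|\beta(Q)|\le\alpha^{-1/2}$. For a unit vector $\theta$, the distribution of $\langle z,\theta\rangle$ conditioned on $z\in Q$ has density at most $1/(\alpha\sqrt{2\pi})<1/(2\alpha)$. Hence its supremum exceeds its mean by at least $\alpha$. As $\theta$ is arbitrary, $Q$ contains the ball of radius $\alpha$ about $\beta(Q)$.

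For any measurable set $D$ and any vector $h$ we have
\begin{equation}
\label{eq:shift}
\gamma(D+h)=\int_De^{-\langle z,h\rangle-|h|^2/2}\,d\gamma\ \ge\ \gamma(D)-\Bigl\langle h,\int_Dz\,d\gamma\Bigr\rangle-\frac{|h|^2}2 .
\end{equation}
Let $B_r$ be the closed unit ball of $Y_r$. Let $g_r(Q)$ be the projection of $\int_Qz\,d\gamma$ to $Y_r$, and put
\[
W_r(Q)=\liminf_{i\to\infty}\ i\bigl(\gamma(Q+\tfrac1iB_r)-\gamma(Q)\bigr),
\]
where $i$ runs over the integers. Clearly $|g_r(Q)|\le1$. Applying~\eqref{eq:shift} to $D=Q$ and vectors $h\in\frac1iB_r$ opposite to $g_r(Q)$, we also get $|g_r(Q)|\le W_r(Q)$.

Let $F(z)$ be the Gaussian measure of the section of $Q$ parallel to $Y_r$ through $z\in Y_r^\perp$. The Gaussian isoperimetric inequality~\cite{Borell} states that the $t$-neighborhood of a set of measure $F$ has measure at least $\Phi(\Phi^{-1}(F)+t)$. The function $\Phi'\circ\Phi^{-1}$ is concave on $[0,1]$, vanishes at the endpoints, and exceeds $1/4$ at $1/2$. So it is at least $F(1-F)/2$. Applying the isoperimetric inequality in each section and using Fatou's lemma, we obtain
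\[
\int_{Y_r^\perp}F(1-F)\,d\gamma\le2W_r(Q).
\]
The left side is the average variance of $\mathbf 1_Q$ with respect to the $Y_r$-component. By the Efron--Stein inequality~\cite{ES}, the variance of a function of independent components is at most the sum of such average variances. Let $f_Q(\xi)$, for $\xi\in(0,1)$, be the Gaussian measure of the section of $Q$ on which the $Y_0$-coordinate equals $\Phi^{-1}(\xi)$. Using the Efron--Stein inequality in each of these sections gives
\begin{equation}
\label{eq:ES}
\int_0^1f_Q(1-f_Q)\,d\xi\le2\sum_{r=1}^sW_r(Q).
\end{equation}

\medskip
{\bf The upper bound.}
Take $w$, $r$, $w'$ as in~\eqref{eq:T2} and put $b_v=N_r\beta(Q_{w'})$. Then $|b_v|\le\alpha^{-1/2}$ and $N_rQ_{w'}\supset b_v+\alpha B_r$. Put $D^i=Q_w+\frac1iB_r$. Property (b) with $t=1/(\alpha i)$, integrated against $\gamma$, gives
\[
\E\,\gamma\Bigl(D^i+\frac{\sigma b_v}{\alpha i}\Bigr)\le\alpha=\E\,\gamma(Q_w).
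\]
Together with~\eqref{eq:shift} this implies
\[
\E\bigl[i\bigl(\gamma(D^i)-\gamma(Q_w)\bigr)\bigr]\le\frac\sigma\alpha\,\E\Bigl\langle b_v,\int_{D^i}z\,d\gamma\Bigr\rangle+\frac1{2\alpha^3i}.
\]
The sets $D^i$ decrease to $Q_w$. Fatou's lemma on the left and dominated convergence on the right yield
\[
\sgn(v-u_r)\,\E\langle g_r(Q_w),b_v\rangle\ge\alpha\,\E W_r(Q_w).
\]

Now fix all letters of $w$ except $u_r$. The vectors $b_1,\dots,b_J$ do not depend on $u_r$, so Lemma~\ref{lem:hilbert} applies with $\kappa=\alpha$ and $R=\alpha^{-1/2}$. It shows that the average of $\E W_r(Q_w)$ over $u_r$, and hence over all full words, is at most $3^{-p}$. Sum over $r$ and use~\eqref{eq:ES}. For some full word $w$ the random function $f=f_{Q_w}$ satisfies
\begin{equation}
\label{eq:upper}
\E\int_0^1f(1-f)\,d\xi\le2s\,3^{-p}\le\frac{\alpha^2|\sin(\pi/\alpha)|}{13}.
\end{equation}

\medskip
{\bf The lower bound.}
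By (a) we have $\int_0^1f=\alpha$ almost surely, and $\E f(\xi)=\alpha$ for almost all $\xi$. As in L\'evy's example~\cite{Levy}, we use an $\alpha$-periodic function with zero mean,
\[
\psi(\xi)=\cos\frac{2\pi(\xi-1/2)}{\alpha}.
\]
The function $f\circ\Phi$ is log-concave by Pr\'ekopa's theorem~\cite{Pre}, so the set $I=\{f>1/2\}$ is an interval, possibly empty. Put
\[
\rho=\int_0^1|f-\mathbf 1_I|\,d\xi\le2\int_0^1f(1-f)\,d\xi .
\]
The length of $I$ differs from $\alpha$ by at most $\rho$, and $\psi$ has zero integral over every interval of length $\alpha$. Hence $|\int_I\psi|\le\rho$ and $|\int_0^1f\psi|\le2\rho$. Taking expectations,
\[
4\,\E\int_0^1f(1-f)\,d\xi\ge\Bigl|\E\int_0^1f\psi\,d\xi\Bigr|=\alpha\Bigl|\int_0^1\psi\,d\xi\Bigr|=\frac{\alpha^2|\sin(\pi/\alpha)|}{\pi}.
\]
Since $4\pi<13$, this contradicts~\eqref{eq:upper}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:fewer} cannot hold with $k=o(d)$ for all $\alpha$: by Remark~\ref{re:positive}, the fraction $2/5$ is admissible whenever $k\le d/4$. We do not know whether it remains admissible for $k\le(1-\delta)d$, with any fixed $\delta>0$ and large $d$.
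\end{remark}

\begin{remark}
\label{re:open}
The results above do not decide what happens when $d\ge3$ is fixed and $\alpha\to0$. The planar case shows that some lower bound on $d$ is necessary in Theorem~\ref{thm:main}. It remains open whether $(d,d,\alpha)$ is admissible for all sufficiently small $\alpha$, depending on $d$.
\end{remark}

\end{document}
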